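\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}

\title[Two flame balls]{A short proof of the existence of two radial stationary solutions for a system in combustion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Coville and D\'avila proved that an elliptic system for flame balls, with an ignition nonlinearity and a small linear heat loss, has two radial solutions. We give a short proof of their theorem. The only topological tool is Schauder's theorem, applied to an explicit integral operator. The argument also gives the exact asymptotic radius of the larger solution.
\end{abstract}

\maketitle

\section{Introduction}

We consider the system
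\begin{align}
\label{system}
\left\{
\begin{aligned}
&\Delta u-\eps u=-vf(u),\qquad \Delta v=vf(u) &&\hbox{in $\R^3$,}\\
&u\ge0,\qquad v\ge 0 &&\hbox{in $\R^3$,}\\
&u\to0,\qquad v\to1 &&\hbox{at infinity,}
\end{aligned}
\right.
\end{align}
where $\eps>0$ and the reaction rate $f$ has an ignition temperature $\theta\in(0,1)$:
\begin{align}
\label{h1}
f(t)=0\quad\hbox{for } t\le\theta,\qquad f(t)>0\quad\hbox{for } t>\theta .
\end{align}
Solutions belong to $W^{2,\infty}_{loc}(\R^3)$ and satisfy the equations almost everywhere. The maximum principle gives $u+v\le1$, and shows that the only solution with $u\le\theta$ is the trivial one, $(0,1)$. A nontrivial radial solution therefore has a \emph{radius} $\beta>0$, defined by
$$
u(\beta)=\theta,\qquad u(r)<\theta\quad\hbox{for } r>\beta .
$$
Let $\eps^*$ be the supremum of the $\eps$ for which such a solution exists. The function
$$
\varphi(a)=\int_0^1e^{-2as}\,ds=e^{-a}\,\frac{\sinh a}{a}
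$$
decreases strictly from $1$ to $0$ on $(0,\infty)$, and we define $a_0$ by $\varphi(a_0)=\theta$. Since $\varphi(a)<1/(2a)$, we have $a_0<1/(2\theta)$.

\begin{thm}
\label{thm1}
Let $f:[0,1]\to[0,\infty)$ be continuous and satisfy \eqref{h1} and, for some $C_0>0$,
\begin{align}
\label{h2}
f(t)\le C_0f(s)\quad\hbox{whenever } \theta\le t\le s\le1 .
\end{align}
Fix any $\delta\in(0,a_0)$. Then $\eps^*>0$, and there are $\beta_0>0$ and $\eps_1\in(0,\eps^*)$ such that for $0<\eps<\eps_1$ the system \eqref{system} has two distinct nontrivial radial solutions of class $C^2$, whose radii satisfy respectively
\begin{align}
\label{ranges}
\beta<\beta_0\qquad\hbox{and}\qquad \frac{\delta}{\sqrt\eps}<\beta<\frac{a_0}{\sqrt\eps}.
\end{align}
The radius of every nontrivial radial solution lies in one of these two ranges.
\end{thm}

The reaction rate may also jump at $\theta$.

\begin{thm}
\label{thm2}
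Let $f:[0,1]\to[0,\infty)$ satisfy \eqref{h1} and \eqref{h2}, be continuous on $(\theta,1]$, and have a limit $f(\theta+)$. Then the conclusions of Theorem~\ref{thm1} hold with $W^{2,\infty}_{loc}$ in place of $C^2$, and for both solutions the set $\{r:u(r)=\theta\}$ is finite.
\end{thm}

The existence statements are due to Coville and D\'avila \cite[Theorems 1.1 and 1.2]{CD}, who obtained them for some small $\delta$ and with $1/\theta$ in place of $a_0$. We know of no other earlier proof. For the Heaviside function they computed that $\beta\sqrt\eps\to a_0$ along the large solutions, and they conjectured a relation of this kind for general $f$. As $\delta<a_0$ is arbitrary in \eqref{ranges}, the same limit holds for every $f$ as above.

The proof in \cite{CD} uses the Leray--Schauder degree. One homotopy leads to a logistic problem, whose solution has to be shown unique and nondegenerate, and a second one leads to large $\eps$. A Pohozaev identity separates the two solutions. Here we prescribe $\beta$, integrate the equation for $u$ inwards from $r=\beta$, and allow $u$ to have a pole at the origin. The coefficient of the pole is positive for small $\beta$, negative for $\beta_0\le\beta\le\delta/\sqrt\eps$, and positive again for $\beta\ge a_0/\sqrt\eps$. Each change of sign produces a solution.

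Several ingredients come from \cite{CD}: the scaling by $\beta$, the explicit form of solutions for $r>\beta$, the idea of excluding an intermediate range of radii, the argument in Step~1 of Lemma~\ref{gap}, and the approximation of a discontinuous $f$. The projection in Lemma~\ref{fixed} is the standard device for deducing the Poincar\'e--Miranda theorem \cite{Mi} from Brouwer's; see \cite{AGR,Fe} for infinite dimensional results of this type. No result of these papers is used. We rely only on Schauder's theorem \cite[Corollary 11.2]{GT}: \emph{a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact range, has a fixed point.}

The three signs are established in Section~\ref{sec apriori}. Theorem~\ref{thm1} is proved in Section~\ref{sec existence}, and Theorem~\ref{thm2} in Section~\ref{sec discont}.

In the underlying model $u$ is a temperature, $v$ is the concentration of a reactant, and $\eps u$ is a linearized radiative loss. Radial solutions describe flame balls; we refer to \cite{CD} for the derivation. Flame balls with radiative losses were studied in the limit of large activation energy by Buckmaster, Joulin and Ronney \cite{BJR}, and in a free boundary model with radiative transfer in \cite{BGH}. For planar flames with heat losses see \cite{Gi,Ro}.

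\section{A priori estimates}
\label{sec apriori}

In this section $f$ satisfies \eqref{h1} and \eqref{h2} and is continuous on $(\theta,1]$. We extend it by $0$ for $t<0$ and by $f(1)$ for $t>1$. Then \eqref{h2} holds for all $\theta\le t\le s$, and $f\le M:=C_0f(1)$.

We regard $u$ and $v$ as functions of $x=r/\beta$ and write
$$
a=\beta\sqrt\eps,\qquad U=xu,\qquad V=xv .
$$
A solution of radius $\beta$ has $U=\theta e^{a(1-x)}$ and $V'=1$ for $x\ge1$. With $g=\beta^2f(u)V$ it therefore satisfies
\begin{align}
\label{ode}
\left\{
\begin{aligned}
&U''=a^2U-g,\qquad V''=g\qquad\hbox{in $(0,1)$,}\\
&U(1)=\theta,\quad U'(1)=-a\theta,\quad V(0)=0,\quad V'(1)=1,
\end{aligned}
\right.
\end{align}
together with $U(0)=0$. We set this last condition aside. For any bounded $g$, the unique solution of \eqref{ode} is
\begin{align}
\label{formula}
\begin{aligned}
U(x)&=\theta e^{a(1-x)}-\int_x^1\frac{\sinh(a(s-x))}{a}\,g(s)\,ds,\\
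V(x)&=x-\int_0^1\min(x,s)\,g(s)\,ds .
\end{aligned}
\end{align}
Given $\eps,\beta>0$, we call a solution $(U,V)$ of \eqref{ode} a \emph{profile} if
$$
g=\beta^2qV^+,\qquad\hbox{where } 0\le q\le M \hbox{ and } q=f(u)\hbox{ a.e.\ on }\{u\ne\theta\}.
$$
Only $q=f(u)$ occurs in the proof of Theorem~\ref{thm1}. The freedom on $\{u=\theta\}$ is for Section~\ref{sec discont}.

\begin{lem}
\label{ends}
Every profile satisfies $0<V'\le1$, $\int_0^1g<1$ and
\begin{align}
\label{U0}
\theta-\varphi(a)<e^{-a}U(0)\le\theta-\varphi(a)+V(1).
\end{align}
Moreover, $U(0)>0$ if $a\ge a_0$ or if $\beta\le\beta_*:=\sqrt{\theta/M}$.
\end{lem}

\begin{proof}[\bf Proof]
The equation $V''=\beta^2qV^+$ is Lipschitz in $V$. If $V'(0)\le0$, uniqueness for the initial value problem gives $V=V'(0)x$, contrary to $V'(1)=1$. So $V'(0)>0$. Since $V$ is convex, $0<V'\le1$, and $\int_0^1g=1-V'(0)<1$. By \eqref{formula},
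$$
U(0)=\theta e^a-\int_0^1\frac{\sinh(as)}{a}\,g(s)\,ds .
$$
The integral is less than $\sinh(a)/a=e^a\varphi(a)$. As $g=V''$, two integrations by parts show that it equals
$$
\frac{\sinh a}{a}-V(1)\cosh a+a\int_0^1\sinh(as)V(s)\,ds\ \ge\ e^a\big(\varphi(a)-V(1)\big).
$$
This proves \eqref{U0}, and hence $U(0)>0$ for $a\ge a_0$. Finally, $g\le M\beta^2$ and $\sinh(as)\le ase^a$ give $U(0)\ge e^a(\theta-M\beta^2/2)$, which is positive for $\beta\le\beta_*$.
\end{proof}

In particular $V^+=V$. Since $V$ is convex and $V(0)=0$, the function $v=V/x$ is positive and nondecreasing.

\begin{lem}
\label{slope}
If a profile has $U(0)\ge0$, then $u\ge\theta a/\sinh a$ and $u'\le au$ in $(0,1]$.
\end{lem}

\begin{proof}[\bf Proof]
The function $U'\sinh(ax)-aU\cosh(ax)$ equals $-aU(0)\le0$ at $x=0$ and has derivative $-g\sinh(ax)\le0$, so it is nonpositive. Thus $U/\sinh(ax)$ is nonincreasing, and $U\ge\theta\sinh(ax)/\sinh a\ge\theta ax/\sinh a$. Also
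$xu'=U'-u\le(ax\coth(ax)-1)u\le axu$.
\end{proof}

Let $F(t)=\int_\theta^tf$, and define the energy of a profile by
$$
E=(u')^2-a^2(u^2-\theta^2)+2\beta^2vF(u).
$$
We have $u''+2u'/x=a^2u-\beta^2qv$ and $u'(1)=-\theta(1+a)$. Also $(F(u))'=qu'$ a.e., because both sides vanish a.e.\ on $\{u=\theta\}$. Hence
\begin{align}
\label{energy}
E'=-\frac4x(u')^2+2\beta^2v'F(u)\le2\beta^2v'F(u),\qquad E(1)=\theta^2(1+a)^2 .
\end{align}

\begin{lem}
\label{gap}
For each $\delta\in(0,a_0)$ there is $\beta_0>\beta_*$ such that every profile with $\beta\ge\beta_0$ and $a\le\delta$ has $U(0)<0$.
\end{lem}

\begin{proof}[\bf Proof]
Otherwise there is a sequence of profiles with $\beta\to\infty$, $a\le\delta$ and $U(0)\ge0$. We omit the index; all limits and bounds refer to this sequence.

Let $c=(\varphi(\delta)-\theta)/2\in(0,1/2)$ and $J=[1-c,1]$. By \eqref{U0} we have $V(1)\ge2c$, and so $V\ge c$ on $J$. From $\int_0^1g<1$ we get
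\begin{align}
\label{mass}
\beta^2\int_Jf(u)\le\frac1c .
\end{align}
The same bound on $g$ and \eqref{formula} show that $|u|$, $|u'|$, $v$ and $v'$ are at most some constant $L$ on $J$.

\medskip\noindent{\bf Step 1.} \emph{The numbers $m=\max_Ju-\theta\ge0$ and $\beta^2\int_JF(u)$ tend to $0$.}

Since $u(1)=\theta$ and $|u'|\le L$, we have $u\ge\theta+m/2$ on a subinterval of $J$ of length $m/(2L)$. By \eqref{h2} and \eqref{mass},
$$
\frac{m}{2L}\,f\Big(\theta+\frac m2\Big)\le\frac{C_0}{c\beta^2}\to0 .
$$
By \eqref{h1} and \eqref{h2}, $f$ is bounded away from $0$ on $[\theta+\kappa,\infty)$ for each $\kappa>0$. Hence $m\to0$. Now \eqref{h2} gives $F(u)\le C_0mf(u)$ on $J$, so $\beta^2\int_JF(u)\le C_0m/c\to0$.

\medskip\noindent{\bf Step 2.} Integrating \eqref{energy} from $x\in J$ to $1$ we find
$$
(u')^2-a^2u^2\ge\theta^2-\rho,\qquad\hbox{where}\quad \rho=2L\beta^2\Big(F(u)+\int_JF(u)\Big).
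$$
By Step 1, $\int_J\rho\to0$. Therefore $(u')^2\ge a^2u^2+\theta^2/4$ on $J$, outside a set of measure $o(1)$. By Lemma~\ref{slope}, $u'$ is negative wherever this inequality holds, and so $u'\le-\theta/2$ there. Since $|u'|\le L$ on the rest of $J$,
$$
m\ge u(1-c)-\theta=-\int_Ju'\ge\frac{c\theta}{2}-o(1).
$$
This contradicts Step 1.
\end{proof}

\section{Existence of two solutions}
\label{sec existence}

We first check that $U(0)=0$ is the only condition missing from \eqref{ode}. Here $f$ is still as in Section~\ref{sec apriori}.

\begin{lem}
\label{extend}
If a profile has $U(0)=0$, then $u,v\in C^{1,1}([0,1])$, $u'(0)=v'(0)=0$ and $0<u<1$. If also $q=f(u)$ a.e., then $(u,v)$ extends to a solution of \eqref{system} of radius $\beta$, which is $C^2$ when $f$ is continuous.
\end{lem}

\begin{proof}[\bf Proof]
For $x>1$ put $U=\theta e^{a(1-x)}$, $V=V(1)+x-1$ and $q=0$. Then $U$ and $V$ are $C^1$, $u<\theta$ for $x>1$, $(u,v)\to(0,1)$ at infinity, and
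\begin{align}
\label{radial}
(x^2u')'=x^2(a^2u-\beta^2qv),\qquad (x^2v')'=\beta^2x^2qv\qquad\hbox{in }(0,\infty).
\end{align}
Since $U(0)=V(0)=0$, the functions $u,v$ are bounded, and $x^2u'=xU'-U$ and $x^2v'=xV'-V$ vanish at $0$. Integrating \eqref{radial} from $0$, we see that $u'/x$ and $v'/x$, and then $u''$ and $v''$, are bounded. They are continuous up to $x=0$ if $q$ is continuous. This gives the stated regularity, also in $\R^3$.

We know that $v>0$, and $u>0$ by Lemma~\ref{slope}. Adding the equations \eqref{radial} shows that $u+v$ increases to its limit $1$. So $u<1$, and the extension of $f$ plays no role. When $q=f(u)$, \eqref{radial} is \eqref{system} in the variable $x$.
\end{proof}

\begin{lem}
\label{fixed}
Let $h:\R\to[0,M]$ be continuous, $\eps>0$ and $\sigma\in\{1,-1\}$. Let $P$ be the nearest point projection of $\R$ onto an interval $I=[\beta_1,\beta_2]\subset(0,\infty)$. Then there are $\beta\in I$ and a solution of \eqref{ode} with $g=\beta^2h(u)V^+$ such that
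\begin{align}
\label{proj}
\beta=P\big(\beta+\sigma U(0)\big).
\end{align}
\end{lem}

\begin{proof}[\bf Proof]
Let $K=\{g\in L^1(0,1):0\le g\le M\beta_2^2\}$. For $(g,\beta)\in K\times I$ define $U,V$ by \eqref{formula} with $a=\beta\sqrt\eps$, and set
$$
T(g,\beta)=\Big(\beta^2h(U/x)V^+,\ P\big(\beta+\sigma U(0)\big)\Big).
$$
Since $V\le1$, $T$ maps the closed convex set $K\times I$ into itself. The map $(g,\beta)\mapsto(U,V,\beta)$ is continuous into $C([0,1])^2\times I$. Its range is relatively compact, because $U$ and $V$ are bounded in $C^1$. By dominated convergence, the formula for $T$ is a continuous function of $(U,V,\beta)\in C([0,1])^2\times I$ with values in $L^1(0,1)\times I$. Schauder's theorem gives a fixed point of $T$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Take $\beta_0$ from Lemma~\ref{gap} and let $0<\eps\le(\delta/\beta_0)^2$. We apply Lemma~\ref{fixed} with $h=f$ twice, choosing
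\begin{align}
\label{choices}
I=[\beta_*,\beta_0],\quad\sigma=1,\qquad\hbox{and}\qquad
I=\Big[\frac{\delta}{\sqrt\eps},\frac{a_0}{\sqrt\eps}\Big],\quad\sigma=-1 .
\end{align}
Each time we obtain a profile satisfying \eqref{proj}. By Lemmas~\ref{ends} and~\ref{gap}, $\sigma U(0)>0$ if $\beta$ is the left endpoint of $I$, and $\sigma U(0)<0$ if it is the right endpoint. Both cases are incompatible with \eqref{proj}. So $\beta$ is interior to $I$, and then \eqref{proj} says that $U(0)=0$.

Lemma~\ref{extend} now gives two solutions with radii as in \eqref{ranges}. They are distinct because $\beta_0\le\delta/\sqrt\eps$. Thus $\eps^*\ge(\delta/\beta_0)^2$, and we may take $\eps_1=\frac12(\delta/\beta_0)^2$.

Finally, any nontrivial radial solution is a profile with $U(0)=0$. It has $a<a_0$ by Lemma~\ref{ends}, and $\beta<\beta_0$ or $a>\delta$ by Lemma~\ref{gap}.
\end{proof}

\section{Existence for a discontinuous $f$}
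\label{sec discont}

Let $f$ be as in Theorem~\ref{thm2}. If $f(\theta+)=0$, then Theorem~\ref{thm1} applies. In that case $\Delta u=\eps\theta>0$ wherever $u=\theta$, so $u-\theta$ has isolated zeros as a function of $r$, hence finitely many. We may therefore assume that $f(\theta+)>0$. By \eqref{h2},
$$
f\ge\eta:=f(\theta+)/C_0>0\quad\hbox{on }(\theta,\infty).
$$

\begin{lem}
\label{transversal}
There is $\eps_2>0$ such that, for $\eps<\eps_2$, every profile with $U(0)=0$ has $u'\ne0$ at each point of $[0,1]$ where $u=\theta$.
\end{lem}

\begin{proof}[\bf Proof]
Suppose that along a sequence $\eps\to0$ there are profiles with $U(0)=0$ and points $y\in[0,1)$ with $u(y)=\theta$ and $u'(y)=0$. We use Lemma~\ref{extend} throughout.

\medskip\noindent{\bf Step 1.} \emph{We have $v(y)<2\eps/\eta$.}

If not, then on $[y,1]$, since $v$ is nondecreasing and $0<u<1$,
$$
\beta^2vF(u)\ge2a^2(u-\theta)^+\ge a^2(u^2-\theta^2).
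$$
Hence $E\ge\beta^2vF(u)$, and \eqref{energy} gives $E'\le2(v'/v)E$. So $E/v^2$ is nonincreasing on $[y,1]$, which is impossible because $E(y)=0<E(1)$.

\medskip\noindent{\bf Step 2.} Since $v'\ge0$ and $v''\le M\beta^2v$, the function $(v')^2-M\beta^2v^2$ is nonincreasing. It is negative at $0$, so $v'\le\sqrt M\beta v$. Therefore
$$
1=V'(1)=v(1)+v'(1)\le(1+\sqrt M\beta)\,e^{\sqrt M\beta}\,v(y),
$$
and Step 1 forces $\beta\to\infty$. By Lemmas~\ref{ends} and~\ref{gap}, $a\to a_0$. Adding the equations \eqref{radial}, integrating and using Lemma~\ref{slope}, we obtain
$$
\frac{\theta a^3}{3\sinh a}\,y\le(u+v)'(y)=v'(y)\le\sqrt M\beta v(y)\le\frac{2\sqrt M a}{\eta}\sqrt\eps ,
$$
so $y\to0$. Now differentiate \eqref{formula} and use $\int_0^1g<1$ and $a_0\theta e^{a_0}=\sinh a_0$:
$$
\theta=U'(y)\le\cosh(a(1-y))-a\theta e^{a(1-y)}\ \longrightarrow\ \cosh a_0-\sinh a_0=e^{-a_0}.
$$
But $\theta=e^{-a_0}\sinh(a_0)/a_0>e^{-a_0}$, a contradiction.
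\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Take $\beta_0$ from Lemma~\ref{gap}, let $\eps_1=\frac12\min(\eps_2,(\delta/\beta_0)^2)$ and fix $\eps<2\eps_1$. For either choice in \eqref{choices}, apply Lemma~\ref{fixed} to the continuous functions $h_n(t)=\min(f(t),n(t-\theta)^+)$. This gives $\beta_n\in I$ and $(U_n,V_n)$ bounded in $C^1$. Along a subsequence, $\beta_n\to\beta$, $(U_n,V_n)\to(U,V)$ uniformly, and $h_n(u_n)\rightharpoonup q$ weakly-$*$ in $L^\infty(0,1)$, with $0\le q\le M$. At each $x\in(0,1)$ where $u(x)\ne\theta$ we have $h_n(u_n(x))\to f(u(x))$, so $q=f(u)$ a.e.\ on $\{u\ne\theta\}$. Passing to the limit in \eqref{formula} and \eqref{proj}, we see that $(U,V)$ is a profile satisfying \eqref{proj}.

As in the proof of Theorem~\ref{thm1}, $\beta$ is interior to $I$ and $U(0)=0$. By Lemma~\ref{transversal} the set $\{u=\theta\}$ is finite. Hence $q=f(u)$ a.e., and Lemma~\ref{extend} gives a solution of radius $\beta$. We thus have two solutions for every $\eps<2\eps_1$, and in particular $\eps_1<\eps^*$. The statement on arbitrary solutions follows from Lemmas~\ref{ends} and~\ref{gap} as before.
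\end{proof}

\end{document}
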